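\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\st}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title{Sub-Hopf algebras of the Steenrod algebra\\ and the growth of its cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cohomology of the mod $p$ Steenrod algebra has total dimension $\exp(\Theta(\log^3 n))$ through degree $n$. We determine the constant in the exponent, at every prime, and discuss the consequences for the stable homotopy groups of spheres.
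\end{abstract}

\section{Introduction}

Let $p$ be a prime and $\st$ the mod $p$ Steenrod algebra. The groups $H^{s,t}(\st)$ form the $E_2$ term of the Adams spectral sequence, so their size limits the size of the stable homotopy groups of spheres. We measure it by
\[
\beta(n)=\sum_{t\le n}\sum_s\dim H^{s,t}(\st).
\]
Burklund \cite{Bur} proved that $\log\beta(n)$ has order $(\log n)^3$. His estimates (see \cite[Section 4]{Bur}) place the ratio $\log_p\beta(n)/(\log_p n)^3$ asymptotically between
\[
K=\frac{9+4\sqrt2}{294}=0.0498\ldots\qquad\text{and}\qquad\frac16=0.1666\ldots.
\]
The upper bound is the size of the $E_1$ term of the May spectral sequence. The lower bound is the size of the cohomology of a well-chosen elementary sub-Hopf algebra $E(m)$. These bounds leave open whether the ratio converges and, if it does, to what.

The structure of $H^{*,*}(\st)$ modulo nilpotent elements does not decide this question. That structure was found by Palmieri \cite{Pal99} at $p=2$, building on work of Lin \cite{Lin}; see \cite{Pal26} for odd primes. But the May spectral sequence has about $(\log_p n)^2/2$ polynomial generators in our range, and a generator that is nilpotent of height $p^k$ may still multiply the dimension by $p^k$. Heights that are a small power of $n$ could therefore change the constant.

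We follow H\`a \cite{Ha} in restricting to sub-Hopf algebras. He showed that the Singer transfer exists for every sub-Hopf algebra of $\st$, and settled questions about $\st$ by carrying them, together with their coefficient module, down to an elementary sub-Hopf algebra, where the operations $P^s_t$ act by a simple formula. Our counting argument has a similar outline. We descend from $\st$ through a chain of sub-Hopf algebras, carrying a polynomial coefficient algebra with us, and at each stage we examine how an elementary piece acts on it. The outcome is that Burklund's lower bound is sharp.

\begin{theorem}\label{thm:main}
For every prime $p$,
\[
\log_p\beta(n)=\frac{9+4\sqrt2}{294}\,(\log_p n)^3+O\big((\log n)^{17/6}\big).
\]
\end{theorem}

Thus a single elementary sub-Hopf algebra accounts for the size of $H^{*,*}(\st)$ to leading logarithmic order, nilpotent elements included. We draw the following consequences.

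\begin{corollary}\label{cor:main}
{\rm(i)} If $n>0$ and the $p$--primary part of the $n$th stable stem has order $p^{e_n}$, then
\[
e_n\le p^{\,K(\log_pn)^3+O((\log n)^{17/6})}.
\]
{\rm(ii)} The formula of Theorem \ref{thm:main} holds for the Adams $E_2$ term of every finite spectrum with nonzero mod $p$ homology.\\
{\rm(iii)} It also holds for the total $p$--rank of the Adams--Novikov $E_2$ term of the sphere in internal degrees at most $n$.
\end{corollary}

Part (i) replaces the constant $1/6$ of \cite{Bur} by $K$, and no smaller constant can be obtained from the size of either $E_2$ term. We prove no lower bound for homotopy groups.

Several of our tools are adapted from earlier work. Lemma \ref{lem:DM} is a form of the spectral sequence of Davis and Mahowald \cite{DM} (see also Belmont \cite{Bel}). The alternative in Lemma \ref{lem:alt}, between a smaller subgroup and a vanishing power, is in the spirit of Quillen and Venkov \cite{QV}. Its proof uses the Cousin complex of a projective space (see Kempf \cite{Kem}). The degeneration in Section \ref{sec:cols} is a partial version of May's filtration \cite{May}.

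\subsubsection*{Organization of the paper}
Sections \ref{sec:sub} and \ref{sec:comp} are preparatory. The first introduces the sub-Hopf algebras and coefficient algebras that we use, and the second gives inequalities between their cohomology groups. In Section \ref{sec:red} these are combined into two reduction steps, which bound $\beta(n)$ by a count of monomials. Section \ref{sec:ext}, which is independent of the others, solves the resulting extremal problem. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:app}.

\section{Sub-Hopf algebras of the Steenrod algebra}\label{sec:sub}

We describe sub-Hopf algebras by their duals, and work with left comodules over $\F=\F_p$. An element $a$ of a comodule is \emph{primitive} if $\psi(a)=1\otimes a$.

\subsection{Milnor's generators}
Let $\cP_*=\F[\zeta_1,\zeta_2,\dots]$ be the polynomial part of the dual Steenrod algebra, written on the conjugates of Milnor's generators \cite{Mil}. At $p=2$ this is all of $\st_*$. At odd primes we halve the degrees, so that $|\zeta_t|=p^t-1$ in all cases; no signs are introduced. Put $x_{ii}=1$ and $x_{ij}=\zeta_{j-i}^{p^i}$ for $0\le i<j$. Then
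\begin{equation}\label{eq:roots}
\Delta x_{ij}=\sum_{i\le l\le j}x_{il}\otimes x_{lj},\qquad x_{ij}^p=x_{i+1,j+1},\qquad |x_{ij}|=p^j-p^i\ge p^{j-1}.
\end{equation}
For $i<j$ we call $x_{ij}$ the \emph{root} in row $i$, column $j$ and diagonal $j-i$. It corresponds to the operation $P^i_{j-i}$.

Every Hopf algebra $\Gamma$ below has a basis consisting of the monomials, with exponents less than $p$, in some set of roots. To \emph{remove} roots is to pass to the quotient $\Gamma'$ by the ideal they generate. We only remove sets of roots that contain all nonzero $p$th powers of their members. If the subalgebra generated by the removed roots is a subcomodule of $\Gamma$, then it equals $\Gamma\,\square_{\Gamma'}\F$. Indeed, it is contained in the cotensor product, and the dimensions agree by the Milnor--Moore theorem \cite{MM}.

\subsection{Two families of sub-Hopf algebras}
\begin{notation}\label{not}
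Until Section \ref{sec:app} we fix a large integer $\lambda$ and put
\[
L=\lambda^6,\qquad w=\lambda^5,\qquad\theta=\lambda^2,\qquad N=p^{L-1}.
\]
Implied constants depend only on $p$.
\end{notation}

The dual of the elementary sub-Hopf algebra $E(m)$ is
\[
E(m)_*=\cP_*/(x_{ij}\mid i\ge m\text{ or }j-i<m).
\]
All its roots are primitive. For nonnegative multiples $\rho,c$ of $w$, we also put
\[
\Gamma(\rho,c)=\cP_*/(x_{ij}\mid i\ge\rho\text{ or }j\ge c\text{ or }0<j-i<2w).
\]
These are quotient Hopf algebras by \eqref{eq:roots}.

\subsection{Coefficient algebras}
Suppose that we are given a set $C$ of integers $j$ with $c\le j<L$, called \emph{columns}, and \emph{heights} $h_j$ with $\rho\le h_j\le j$. For $j\in C$ let $V_j$ be the comodule with basis $v_{ij}$, $0\le i<h_j$, where
\[
|v_{ij}|=p^j-p^i,\qquad\psi(v_{ij})=\sum_{l\ge i}x_{il}\otimes v_{lj}.
\]
Here and below $v_{lj}$ is read as zero if $l\ge h_j$. Up to grading and conjugation, this is the familiar action of the operations $P^s_t$ on the powers $x^{p^s}$ of a polynomial generator. In the symmetric algebra we have
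\begin{equation}\label{eq:power}
\psi(v_{ij}^{p^k})=\sum_{l\ge i}x_{i+k,l+k}\otimes v_{lj}^{p^k}.
\end{equation}
In particular, $v_{ij}^{p^k}$ is primitive over $\Gamma(\rho,c)$ when $i+k\ge\rho$.

\begin{definition}
A \emph{coefficient algebra} for $\Gamma(\rho,c)$ is a comodule algebra
\[
\Lambda(r,d)=\F\big[v_{ij}^{p^r}\mid j\in C,\ 0\le i<h_j\big]\big/\big(v_{ij}^{p^{d(i,j)}}\big),
\]
where $1\le r\le\lambda+1$ and each $d(i,j)$ is an integer or $\infty$, with $d(i,j)\ge w$ and $i+d(i,j)\ge\rho$. The value $\infty$ means that no relation is imposed.
\end{definition}

The relations are primitive. So $\Lambda(r,d)$ is a comodule algebra, and it remains a coefficient algebra when $\rho$ or $c$ is decreased.

\section{Comparison of sub-Hopf algebras}\label{sec:comp}

\subsection{The counting function}
Let $\Gamma$ be a connected commutative Hopf algebra and $M$ a nonnegatively graded comodule, both of finite type. Put
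\[
f(\Gamma,M)=\sum_{t<N}\sum_s\dim\Ext_\Gamma^{s,t}(\F,M).
\]
Raising the degrees in $M$ does not increase $f$, and by a \emph{copy} of $M$ we mean $M$ with its degrees raised by a nonnegative amount. We say that one can \emph{pass from $(\Gamma,M)$ to $(\Gamma',M')$ at cost $\kappa$} if
\[
f(\Gamma,M)\le p^\kappa f(\Gamma',M').
\]
Costs add.

The following facts come from the usual spectral sequences and the change-of-rings isomorphism. All complexes and filtrations are assumed finite in each internal degree.
\begin{itemize}
\item[(F1)] If $M$ is resolved by a filtered complex $X$ of comodules, then $f(\Gamma,M)\le f(\Gamma,H^*(\gr X))$. In particular $f$ is subadditive on filtrations and on resolutions.
\item[(F2)] $f(\Gamma,Q\otimes M)\le\dim Q_{<N}\cdot f(\Gamma,M)$, because $Q$ is filtered by trivial comodules.
\item[(F3)] If $\Gamma'$ is a quotient of $\Gamma$, then $f(\Gamma',M)=f(\Gamma,(\Gamma\,\square_{\Gamma'}\F)\otimes M)$.
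\item[(F4)] If $\Gamma$ and $M$ are compatibly filtered, then $f(\Gamma,M)\le f(\gr\Gamma,\gr M)$.
\end{itemize}

\subsection{Removing roots}
We write $S(V^{(r)})$ for the subalgebra of the symmetric algebra $S(V)$ generated by the $p^r$th powers of elements of $V$.

\begin{lemma}\label{lem:DM}
Let $\Gamma'$ be a quotient of $\Gamma$ such that
\[
E=\Gamma\,\square_{\Gamma'}\F=\F[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p),\qquad\Delta y_i=y_i\otimes1+\sum_lg_{il}\otimes y_l.
\]
Let $V$ be the comodule with basis $v_i$, where $|v_i|=|y_i|$ and $\psi(v_i)=\sum g_{il}\otimes v_l$. For every $r\ge1$, one can pass from $(\Gamma,M)$ to $(\Gamma',S(V^{(r)})\otimes M)$ at cost $rn$.
\end{lemma}

\begin{proof}
Resolve $\F$ by the normalized complex of the cosimplicial comodule algebra $E^{\otimes(\bullet+1)}$. Write $y_i^{(a)}$ for $y_i$ in the $a$th factor. The differences $\delta_i^{(a)}=y_i^{(a)}-y_i^{(a-1)}$ transform like the $v_i$. Hence
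\[
E^{\otimes(s+1)}\cong E\otimes U^{\otimes s},\qquad U=\F[v_1,\dots,v_n]/(v_1^p,\dots,v_n^p).
\]
Filter by the degree in the $\delta$'s. The zeroth coface sends $y^{(0)}$ to $y^{(0)}+\delta^{(1)}$, and the second term disappears in the associated graded complex. That complex is therefore $E$ tensored with the cobar complex of the primitively generated Hopf algebra $U$.

The cohomology $H$ of $U$ is $S(V)$ if $p=2$. If $p$ is odd, it is the tensor product of $S(V^{(1)})$ with the exterior algebra on $V$. These identifications are equivariant for the group scheme $GL(V)$ (see Jantzen \cite[I.4.27]{Jan}). By (F1) and (F3), $f(\Gamma,M)\le f(\Gamma',H\otimes M)$. Filtering by powers of the ideal generated by $V^{(r)}$, we see that $H$ is filtered by at most $p^{rn}$ copies of $S(V^{(r)})$.
\end{proof}

Taking $n=r=1$ and using (F2), we obtain the following.

\begin{corollary}\label{cor:pay}
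A primitive root whose $p$th power is zero can be removed at cost $L$.
\end{corollary}

\subsection{Truncating the coefficients}
In this subsection $\Lambda$ is a comodule algebra which, as an algebra, is a finite tensor product of polynomial algebras and truncated polynomial algebras of $p$--power height, on generators of positive degree. We let $a\ne0$ be a primitive element of the form $u^{p^k}$, where $u$ is one of the generators. The nonzero quotients $a^n\Lambda/a^{n+1}\Lambda$ are copies of $\Lambda/a$. So is the annihilator of $a$, unless it is zero. The first observation gives:

\begin{lemma}\label{lem:pay}
One can pass from $(\Gamma,\Lambda\otimes M)$ to $(\Gamma,\Lambda/a\otimes M)$ at cost $L$.
\end{lemma}

This is too expensive to apply to every generator. The next lemma says that a truncation is either almost free, or can be traded for a smaller Hopf algebra.

\begin{definition}\label{def:test}
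A \emph{test algebra} is a comodule algebra
\[
Q=\F[a_l\mid l\in T]\otimes\F[s_i\mid i\in I]/(s_i^q),
\]
where $q$ is a power of $p$, the sets $T\neq\emptyset$ and $I$ are finite, and the following hold.
\begin{itemize}
\item The $a_l$ are primitive, with distinct positive degrees.
\item The coaction preserves a second grading, by \emph{weight}, in which $a_l$ has weight $1$ and $s_i$ has weight $\omega_i\ge1$.
\item $|s_i|>\omega_i|a_l|$ for all $i$ and $l$.
\end{itemize}
We write $R_l$ for the weight zero part of $Q[a_l^{-1}]/(a_{l'}\mid l'\ne l)$. It is the truncated polynomial algebra on the elements $s_i/a_l^{\omega_i}$, which have positive degree.
\end{definition}

\begin{lemma}\label{lem:alt}
Let $Q$ be a test algebra, and let $e$ be at least the weight of every nonzero monomial in the $s_i$. Suppose that a comodule map $Q\to\Lambda$ sends one of the elements $a_l^e$ to $a$. Then one can pass from $(\Gamma,\Lambda\otimes M)$ either
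\begin{itemize}
\item[(i)] to $(\Gamma,\Lambda/a\otimes M)$ at cost $2$, or
\item[(ii)] to $(\Gamma,R_{l'}\otimes\Lambda\otimes M)$, for some $l'\in T$, at cost $O(L|T|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_e$ be the part of weight $e$. Multiplication by $a$ on $\Lambda$ factors through $Q_e\otimes\Lambda$. So its image in the cohomology of $\Lambda\otimes M$, in degrees below $N$, has dimension at most $f(\Gamma,Q_e\otimes\Lambda\otimes M)$. Its cokernel is bounded by the cohomology of $\Lambda/a\otimes M$ together with that of $\operatorname{ann}(a)\otimes M$. Thus
\[
f(\Gamma,\Lambda\otimes M)\le f(\Gamma,Q_e\otimes\Lambda\otimes M)+2f(\Gamma,\Lambda/a\otimes M).
\]
It now suffices to prove that, for every comodule $M'$,
\begin{equation}\label{eq:cousin}
f(\Gamma,Q_e\otimes M')\le N^{|T|}\sum_{l\in T}f(\Gamma,R_l\otimes M').
\end{equation}

Number $T$ as $1,\dots,m$ so that $|a_1|<\dots<|a_m|$, and put $A=\F[a_1,\dots,a_m]$. There is an exact sequence
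\[
0\to A\to X^1\to\dots\to X^m\to X^{m+1}\to0,
\]
where $X^l=a_l^{-1}A/(a_1^\infty,\dots,a_{l-1}^\infty)$ for $l\le m$ and $X^{m+1}=A/(a_1^\infty,\dots,a_m^\infty)$. Tensor this over $A$ with the free module $Q$, and take the part of weight $e$. Since the $a_l$ are primitive, we get a resolution of the comodule $Q_e$. Its last term vanishes, by the choice of $e$.

For $l\le m$, the module $X^l$ has a basis of monomials $\prod a_k^{n_k}$ with $n_k<0$ for $k<l$, with $n_k\ge0$ for $k>l$, and with $n_l$ arbitrary. Filter it by $\sum_{k\ne l}n_k$. The associated graded module is a sum of modules $\F[a_l^{\pm1}]$, one for each tuple $(n_k)_{k\ne l}$. So $(X^l\otimes_AQ)_e$ is filtered by copies of $R_l$, one for each such tuple, with degrees raised by
\[
e|a_l|+\sum_{k\ne l}n_k\big(|a_k|-|a_l|\big)\ge\sum_{k\ne l}|n_k|.
\]
The filtration is therefore finite in each degree, and at most $N^m$ of the copies meet degrees below $N$. Now \eqref{eq:cousin} follows from (F1).
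\end{proof}

\section{Two reduction steps}\label{sec:red}

In both steps we assume that $3w\le\rho\le c-3w$, and that $\Lambda(r,d)$ is a coefficient algebra for $\Gamma(\rho,c)$ with column set $C$. Conditions on $d(i,j)$ are vacuous when $i\ge h_j$.

\subsection{The top rows}
The top $w$ rows of $\Gamma(\rho,c)$ generate an elementary Hopf algebra. Either we can dispose of them cheaply, or they force a long interval of variables to be truncated.

\begin{proposition}\label{prop:rows}
There is a coefficient algebra $\Lambda(r,d')$ for $\Gamma(\rho,c)$, with $d'\le d$, such that one can pass from $(\Gamma(\rho,c),\Lambda(r,d))$, at cost $O(\lambda^{16})$, either
\begin{itemize}
\item[(i)] to $(\Gamma(\rho-w,c),\Lambda(r,d'))$, or
\item[(ii)] to $(\Gamma(\rho,c),\Lambda(r,d'))$, where for some integer $b$ with $\rho\le b\le c$ we have
\[
d'(l,j)\le b-l+2w\qquad\text{for all }j\in C\text{ and }b-\rho\le l<b-2w.
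\]
\end{itemize}
\end{proposition}

\begin{proof}
All roots in rows $\ge\rho-w$ are primitive, since there are no diagonals below $2w$. For a set of integers $\cD\subset[2w,c-\rho]$, let $\Gamma_\cD$ be obtained from $\Gamma(\rho,c)$ by removing the roots in these rows whose diagonal is not in $\cD$. Thus $\Gamma_\emptyset=\Gamma(\rho-w,c)$. For $t\in\cD$ the element $y_t=x_{\rho-w,\rho-w+t}$ of $\Gamma_\cD$ has height exactly $q=p^w$.

We start with $\cD=[2w,c-\rho]$. This costs at most $w^2L=\lambda^{16}$, by Corollary \ref{cor:pay}.

Call the maximal intervals in $\cD$ its \emph{components}. From time to time we shall delete from $\cD$ its intersection with an interval of $w$ integers. After each such deletion we also discard, using Corollary \ref{cor:pay}, any component with fewer than $\theta$ elements. A deletion splits a component only if it removes $w$ elements. So at most $\lambda+1$ components arise in all, and the discards cost at most $(\lambda+1)\theta wL=O(\lambda^{14})$ in total.

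\medskip\noindent\emph{The test.}
Fix $j\in C$ and an interval $I=[\sigma,\sigma+w)$, where $\sigma$ is a multiple of $w$ with $0\le\sigma\le\rho-3w$. Put $k=\rho-\sigma-2w$, so that $k\ge w>r$. In the current coefficient algebra $\Lambda$, consider the elements
\[
s_i=v_{ij}^{p^{\rho-w-i}}\quad(i\in I),\qquad a_l=v_{lj}^{p^k}\quad(l\in I+\cD).
\]
Each such $l$ satisfies $\sigma+2w\le l<c$. So $a_l$ is primitive, even over $\Gamma(\rho,c)$. By \eqref{eq:power},
\begin{equation}\label{eq:transl}
\psi(s_i)=1\otimes s_i+\sum_{t\in\cD}y_t\otimes a_{i+t}^{\omega_i},\qquad\omega_i=p^{\rho-w-i-k}\le p^w.
\end{equation}

Call $l\in I+\cD$ \emph{thin} if $l-I$ meets $\cD$ in fewer than $\theta$ elements. In that case $l-I$ meets some component in an initial or final segment of length less than $\theta$. So there are at most $2\theta(\lambda+1)$ thin indices. For each of them we impose $a_l=0$ by Lemma \ref{lem:pay}, at a total cost of $O(\lambda^9)$.

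Let $T$ be the set of the remaining indices in $I+\cD$. Give the polynomial algebra on symbols $s_i$ ($i\in I$) and $a_l$ ($l\in T$) the coaction \eqref{eq:transl}, with the thin terms omitted. It maps to $\Lambda$ as a comodule algebra. Since $y_t^q=0$, its quotient $Q$ by the ideal $(s_i^q)$ is a comodule algebra. It is a test algebra, because $l>i$ for all $l\in T$ and $i\in I$.

By \eqref{eq:transl}, the monomials in which every $s_i$ has exponent less than $q$ span a subcomodule of the polynomial algebra. This subcomodule projects isomorphically onto $Q$. We thus obtain a comodule map $Q\to\Lambda$ that is the evident map on powers of the $a_l$.

Put $e=p^{3w}$. Apply Lemma \ref{lem:alt} to each nonzero $a_l^e$, $l\in T$, in turn. If alternative (i) holds every time, we say that the test \emph{succeeds}. In that case we have arranged that
\begin{equation}\label{eq:success}
d(l,j)\le k+3w=\rho-\sigma+w\qquad\text{for all }l\in I+\cD.
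\end{equation}

Suppose instead that alternative (ii) occurs, with index $l'\in T$. The generators $\tau_i=s_i/a_{l'}^{\omega_i}$ of $R_{l'}$ satisfy $\psi(\tau_i)=1\otimes\tau_i+y_{l'-i}\otimes1$ if $l'-i\in\cD$, and are primitive otherwise. So $R_{l'}$ is a sum of at most $p^{w^2}$ copies of
\[
\Gamma_\cD\,\square_{\Gamma_{\cD'}}\F,\qquad\cD'=\cD\setminus(l'-I).
\]
By (F3), we can replace $\cD$ by $\cD'$ at cost $O(L^2)$. We do so, discard short components, and repeat the test.

\medskip\noindent\emph{The total cost.}
We continue until the test has succeeded for every pair $(j,I)$. Each failure deletes at least $\theta$ elements of $\cD$. So there are at most $L/\theta=\lambda^4$ failures, and they cost $O(\lambda^{16})$. There are $O(\lambda^7)$ tests altogether. Apart from failures, each costs $O(\lambda^9)+2L$. The total is $O(\lambda^{16})$.

If the final set $\cD$ is empty, we are in case (i). Otherwise choose $t\in\cD$ and put $b=\rho+t$. Every $l$ with $b-\rho\le l<b-2w$ has the form $i+t$, with $i$ in one of the intervals $I$. As $t$ belonged to $\cD$ throughout, \eqref{eq:success} gives
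\[
d'(l,j)\le\rho-\sigma+w\le\rho-i+2w=b-l+2w.
\]
All the relations that we imposed are primitive over $\Gamma(\rho,c)$. By (F3) and (F2), we can return from $\Gamma_\cD$ to $\Gamma(\rho,c)$ at cost $wL$. This is case (ii).
\end{proof}

\subsection{The last columns}\label{sec:cols}
We now remove the last $w$ columns. Each of them either disappears cheaply, or is added to the coefficient algebra. In the second case a whole row of the existing variables is truncated.

\begin{proposition}\label{prop:cols}
Suppose that $r\le\lambda$. At cost $O(\lambda^{16})$ one can pass from $(\Gamma(\rho,c),\Lambda(r,d))$ to $(\Gamma(\rho,c-w),\Lambda(r+1,d'))$, where the new coefficient algebra has the following form.
\begin{itemize}
\item Its column set is $C\cup S$, for some $S\subset[c-w,c)$. The columns in $S$ have height $\rho$, and $d'=\infty$ on them.
\item On the old columns, $d'\le d$, and $d'(l-r,j)\le2w$ for all $l\in S$ and $j\in C$.
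\end{itemize}
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(\rho,c)$, $\Lambda=\Lambda(r,d)$ and $B=[c-w,c)$. Index the generators of $\Lambda$ as $u_{ij}=v_{i-r,j}^{p^r}$, for $i\ge r$. Then
\[
\psi(u_{ij})=\sum_{l\ge i}x_{il}\otimes u_{lj},
\]
and $u_{ij}$ is primitive for $i\ge\rho$, in particular for $i\in B$.

\medskip\noindent\emph{A degeneration.}
Put $\mu_l=(p+1)^l$ for $l\in B$, and $\mu_l=0$ otherwise. Give the root $x_{il}$ filtration $\mu_l$, and give $u_{lj}$ filtration $-\mu_l$. Extend additively to the monomial bases, and take the resulting decreasing filtrations.

The filtration of $\Gamma$ is multiplicative, since $\mu_{l+1}\ge p\mu_l$ for $l<c-1$. The inequality is strict when $l\ge c-w-1$. No root has its row in $B$, so the formulas for $\Delta x_{il}$ and $\psi(u_{ij})$ are homogeneous. Hence $\bar\Gamma=\gr\Gamma$ has the same generators and coproduct formula as $\Gamma$, but satisfies
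\begin{equation}\label{eq:cut}
x_{il}^p=0\qquad\text{for }l\ge c-w-1.
\end{equation}
Also $\gr\Lambda$ is the algebra $\Lambda$, with the same formula for the coaction on its generators. By (F4), we can pass to $(\bar\Gamma,\Lambda)$ at no cost.

By \eqref{eq:cut}, the elements $u_{ij}^p$ with $i<c-w$ span a $\bar\Gamma$--subcomodule of $\Lambda$. Let $\Lambda^+$ be the subalgebra they generate, and $\Lambda^-$ the quotient of $\Lambda$ by the ideal they generate. Filter $\Lambda$ by the powers of this ideal. The natural map $\Lambda^+\otimes\Lambda^-\to\gr\Lambda$ is a map of comodule algebras, and it is bijective on monomial bases. So we can pass to $(\bar\Gamma,\Lambda^+\otimes\Lambda^-)$, again at no cost.

\medskip\noindent\emph{The test.}
For $S\subset B$, let $\bar\Gamma_S$ be obtained from $\bar\Gamma$ by removing the columns in $B\setminus S$. Thus $\bar\Gamma_B=\bar\Gamma$ and $\bar\Gamma_\emptyset=\Gamma(\rho,c-w)$. Start with $S=B$. For $j\in C$ and $S\neq\emptyset$, the algebra
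\[
Q=\F[u_{lj}\mid l\in S]\otimes\F[u_{ij}\mid r\le i<c-w]/(u_{ij}^p),
\]
on formal symbols of weight $1$, is a test algebra over $\bar\Gamma_S$. It maps to $\Lambda^-$. Apply Lemma \ref{lem:alt}, with $e=p^w$ and $M=\Lambda^+$, to a nonzero element $u_{lj}^e$ with $l\in S$. Alternative (i) imposes $d(l-r,j)\le r+w\le2w$.

Suppose that alternative (ii) occurs, with index $l'\in S$. The generators $\tau_i=u_{ij}/u_{l'j}$ of $R_{l'}$ satisfy
\[
\psi(\tau_i)=x_{il'}\otimes1+\sum_{i\le k<c-w}x_{ik}\otimes\tau_k.
\]
Those with $i\ge\rho$ are primitive. Filter $R_{l'}$ by powers of the ideal that they generate. Comparing with \eqref{eq:roots}, we obtain at most $p^L$ copies of the subalgebra of $\bar\Gamma_S$ generated by the roots $x_{il'}$ with $r\le i<\rho$. By (F3), these roots can be removed. We remove the $r$ remaining roots of column $l'$, from the top down, by Corollary \ref{cor:pay}. This replaces $S$ by $S\setminus\{l'\}$ at cost $O(wL)$.

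We repeat until $u_{lj}^e=0$ for all $l\in S$ and $j\in C$. Alternative (ii) occurs at most $w$ times, and alternative (i) at most $wL$ times. The cost is $O(w^2L)=O(\lambda^{16})$.

\medskip\noindent\emph{The new columns.}
For each $l\in S$, apply Lemma \ref{lem:DM} to the roots $x_{il}$ with $i<\rho$. This removes column $l$ and introduces the factor $S(V_l^{(r+1)})$, where $V_l$ has height $\rho$. The cost is at most $(r+1)wL$ in all.

We have now reached $\Gamma(\rho,c-w)$. Over it, $\Lambda^-$ is the tensor product of two comodules: the algebra on the $u_{ij}$ with $i<c-w$, in which $u_{ij}^p=0$, and the algebra on the $u_{ij}$ with $i\ge c-w$, which has trivial coaction. The second is free over its subalgebra of $p$th powers. Hence $\Lambda^+\otimes\Lambda^-$ is filtered by at most $p^{L^2}$ copies of the algebra generated by all the $u_{ij}^p=v_{i-r,j}^{p^{r+1}}$, with the relations given by $d'$. The proposition follows.
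\end{proof}

\subsection{Iteration}
Put $c_n=L-(n-1)w$.

\begin{corollary}\label{cor:count}
For some $n_0\le\lambda$ there are integers $\rho_1\ge\dots\ge\rho_{n_0}$ and $b_n$, sets $C_n\subset[c_n-w,c_n)$ with union $C$, and a function $d$, such that
\begin{equation}\label{eq:count}
\log_pf(\cP_*,\F)\le\sum_{n=1}^{n_0}\sum_{j\in C_n}\sum_{0\le i<\rho_n}\min\{d(i,j),L-j\}+O(\lambda^{17}),
\end{equation}
and the following hold wherever $d$ is defined.
\begin{itemize}
\item[(a)] $3w\le\rho_n\le c_n-3w$ and $\rho_n\le b_n\le c_n$.
\item[(b)] $d(i,j)\le b_n-i+2w$ if $j\ge c_n$ and $b_n-\rho_n\le i<b_n-2w$.
\item[(c)] $d(l-n,j)\le2w$ for all $l\in C_n$ and $j\in C$.
\end{itemize}
\end{corollary}

\begin{proof}
Roots in columns $\ge L$ have degree at least $N$, so they can be removed without changing $f$. Next remove the diagonals below $2w$, always taking the highest root of the lowest diagonal. By Corollary \ref{cor:pay}, this costs at most $2wL^2$. We arrive at $\Gamma(L,L)$, with coefficient algebra $\F$ and $r=1$.

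The $n$th round begins with $c=c_n$ and $r=n$. First lower $\rho$ to at most $c-3w$, by removing $O(w^2)$ roots from the top row down. Then apply Proposition \ref{prop:rows} repeatedly, until its case (ii) occurs or $\rho<3w$.

If $\rho<3w$, remove the remaining roots, of which there are at most $3wL$, and stop. Otherwise record $\rho_n=\rho$ and $b_n=b$, apply Proposition \ref{prop:cols}, and put $C_n=S$.

There are at most $\lambda$ rounds, and $\rho$ decreases at most $\lambda$ times. So the total cost is $O(\lambda^{17})$. At the end the Hopf algebra is $\F$, and $f$ is the dimension of the coefficient algebra in degrees below $N$. The exponent of $v_{ij}$ in a monomial of this range is less than both $p^{d(i,j)}$ and $p^{L-j}$. This gives \eqref{eq:count}.

Properties (a) and (b) hold by construction, and so does (c) for $j\ge c_n$. The remaining columns have height at most $\rho_n<l-n$, so (c) is vacuous for them.
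\end{proof}

\section{An extremal problem}\label{sec:ext}

We write $|X|$ for Lebesgue measure and $x_+=\max\{x,0\}$. Put
\[
\varphi(s)=\frac{(1-s)^3-(1-2s)^3}{6},\qquad\text{so that}\qquad\varphi'(s)=\frac{1-6s+7s^2}{2}.
\]
On $[0,\frac12]$ the function $\varphi$ increases up to $\alpha=(3-\sqrt2)/7=0.2265\ldots$ and decreases afterwards. Its maximum is $\varphi(\alpha)=K$.

\begin{proposition}\label{prop:ext}
Let $[0,1]$ be the disjoint union of measurable sets $R$ and $C$. Let $b,D\colon[0,1]\to[0,\infty]$ be measurable functions such that $b(h)\ge h$ for all $h$, and
\begin{equation}\label{eq:window}
D(x)\le b(h)-x\qquad\text{whenever }h\le x\text{ and }b(h)-h\le x\le b(h).
\end{equation}
Then
\[
\int_R\int_{C\cap[b(x),1]}\min\{D(x),1-y\}\,dy\,dx\le K.
\]
\end{proposition}

Equality holds for $R=[0,\alpha)$, $b(h)=\alpha+h$, $D=\infty$ on $R$ and $D=0$ on $C$. This configuration corresponds to $E(m)$ with $m\approx\alpha L$.

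\begin{proof}
Let $W(x)$ be the inner integral. Put $R_1=\{x\in R\mid D(x)>x\}$ and $R_0=R\setminus R_1$.

\medskip\noindent\emph{Bounds for $W$.}
Let $z\in R_1$. Then $b(z)>2z$, for otherwise \eqref{eq:window} with $h=x=z$ would give $D(z)\le z$. Put
\[
Y_z=\{x\in R\mid x>z,\ D(x)>z\}.
\]
By \eqref{eq:window} with $h=z$, the set $Y_z$ misses $[b(z)-z,b(z)]$. Send $x\in Y_z$ to $x+z$ if $x<b(z)-z$, and to $x$ if $x>b(z)$. This map is injective and preserves measure. Its image lies in $(2z,\infty)$ and misses $C\cap[b(z),1]$. Therefore
\begin{equation}\label{eq:deep}
W(z)\le\tfrac12(1-2z)_+^2-\int_{Y_z}(1-x-z)_+\,dx\qquad(z\in R_1).
\end{equation}

Now let $x\in R_0$. Then $b(x)\ge x+D(x)$. This is clear if $b(x)>2x$, and otherwise it follows from \eqref{eq:window} with $h=x$. Therefore
\begin{equation}\label{eq:shallow}
W(x)\le\int_0^{D(x)}\big|C\cap[x+D(x),1-z]\big|\,dz\qquad(x\in R_0).
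\end{equation}

We integrate these inequalities and regroup the terms. Put $u(z)=|R_1\cap[0,z]|$. For $z<\frac12$ put also
\[
\ell=1-2z+2u,\qquad s=u/\ell\in[0,\tfrac12).
\]

\medskip\noindent\emph{The terms involving only $R_1$.}
The set $Y_z$ contains every point of $R_1$ above $z$. Assign each such pair to its larger member. These terms and the first term of \eqref{eq:deep} then contribute $\int_{R_1}g_1$, where
\[
g_1(z)=\tfrac12(1-2z)_+^2-\int_{R_1\cap[0,z]}(1-z-x)_+\,dx.
\]
For $z\ge\frac12$ we have $g_1\le0$. For $z<\frac12$ the integral is at least the integral over $[z-u,z]$, so
\begin{equation}\label{eq:g1}
g_1(z)\le\tfrac12(1-2z)^2-u(1-2z)-\tfrac12u^2=\ell^2\varphi'(s).
\end{equation}

\medskip\noindent\emph{The terms involving $R_0$.}
Fix $x\in R_0$ and write $D=D(x)$. Its contribution is
\[
\Theta(x)=\int_0^D\big|C\cap[x+D,1-z]\big|\,dz-\int_{R_1\cap[0,D)}(1-x-z)_+\,dz.
\]
The first integrand vanishes beyond $z^*=\min\{D,(1-x-D)_+\}$. For $z\in R_1$ with $z<z^*$, the first integrand minus the second is at most $-D$. So, with $Z=[0,z^*)\setminus R_1$ and $u^*=u(z^*)$,
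\[
\Theta(x)\le\int_Z\big|C\cap[x+D,1-z]\big|\,dz-Du^*.
\]
For $z\in Z$ put $\gamma(x,z)=Du(z)/(D-u(z))$. We have $|Z|\le D-u^*$ and $u(z)\le u^*$, so $\int_Z\gamma\,dz\le Du^*$. Hence
\[
\Theta(x)\le\int_Z\Big(\big|C\cap[x+D,1-z]\big|-\gamma(x,z)\Big)\,dz.
\]

Interchanging the integrals gives $\int_{R_0}\Theta\le\int_{[0,1]\setminus R_1}g_0$, where $g_0(z)$ is the integral of the last integrand over those $x$ for which $z\in Z$. All such $x$ lie in $R\cap[z,1-z]$, because $z<D\le x$ and $x+D+z<1$. In particular $g_0(z)=0$ for $z\ge\frac12$. For $z<\frac12$ we have two bounds.

First, $\gamma\ge u$, and $R$ and $C$ are disjoint. So
\[
g_0(z)\le\big|R\cap[z,1-z]\big|\cdot\big(\big|C\cap[z,1-z]\big|-u\big)_+\le\tfrac14(1-2z-u)_+^2.
\]
Second, $D+\gamma=D^2/(D-u)\ge4u$. So
\[
g_0(z)\le\int_z^1(1-x-z-4u)_+\,dx=\tfrac12(1-2z-4u)_+^2.
\]
Together these give
\begin{equation}\label{eq:g0}
g_0(z)\le\ell^2\min\big\{\tfrac14(1-3s)_+^2,\ \tfrac12(1-6s)_+^2\big\}.
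\end{equation}

\medskip\noindent\emph{A potential function.}
For $0\le z<\frac12$ put
\[
\Phi(z)=\ell^3\big(K-\varphi(\min\{s,\alpha\})\big).
\]
This function is nonnegative and locally Lipschitz, and $\Phi(0)=K$. It is enough to show that, almost everywhere, $g_1\le-\Phi'$ on $R_1$ and $g_0\le-\Phi'$ off $R_1$.

Almost everywhere on $R_1$ we have $u'=1$ and $\ell'=0$. So $-\Phi'=\ell^2\varphi'(s)_+$, and \eqref{eq:g1} applies.

Almost everywhere off $R_1$ we have $u'=0$ and $\ell'=-2$. If $s\ge\alpha$, then $\Phi'=0$, and $g_0\le0$ since $\alpha>\frac16$. If $s<\alpha$, then $-\Phi'=\ell^2G(s)$, where
\[
G(s)=2\big(3K-3\varphi(s)+s\varphi'(s)\big)=6K-2s+3s^2.
\]
The function $G$ decreases on $[0,\alpha]$ and vanishes at $\alpha$. This settles the range $s\ge\frac16$. For $s\le0.09$ we use $6K>0.299$ to get
\[
G(s)-\tfrac14(1-3s)^2=6K-\tfrac14-\tfrac12s+\tfrac34s^2>0.
\]
For $0.09\le s\le\frac16$, the concave function
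\[
G(s)-\tfrac12(1-6s)^2=6K-\tfrac12+4s-15s^2
\]
is positive, as it exceeds $0.03$ at both endpoints. In view of \eqref{eq:g0}, this completes the proof.
\end{proof}

\section{Applications to the Adams spectral sequence}\label{sec:app}

We prove Theorem \ref{thm:main} by estimating $f(\cP_*,\F)$ from above and from below, and then passing from $\cP_*$ to $\st_*$.

\subsection{The upper bound}
Take the data of Corollary \ref{cor:count}. Let $\widetilde C\subset[0,L]$ be the union of the intervals $[l-n,l-n+1)$, for all $n$ and all $l\in C_n$. These intervals are disjoint.

For real $h\ge0$, let $n(h)$ be the largest $n$ with $\rho_n>h+3w$, and put $b(h)=b_{n(h)}-3w$. If there is no such $n$, put $b(h)=\infty$. By (a), $b(h)\ge h$. Define
\[
D(x)=\inf\{b(h)-x\mid0\le h\le x,\ b(h)-h\le x\le b(h)\}.
\]
Write the sum in \eqref{eq:count} as
\[
\sum_n\sum_{j\in C_n}\int_0^{\rho_n}\min\{d(\lfloor x\rfloor,j),L-j\}\,dx.
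\]
We discard three kinds of pairs $(x,j)$, with $j\in C_n$.
\begin{itemize}
\item Those with $x\in\widetilde C$. For these the integrand is at most $2w$, by (c).
\item Those with $\rho_n\le x+3w$. For each $j$, these $x$ have measure at most $3w$.
\item Those with $n=n(x)$. For each $x$, there are at most $w$ such $j$.
\end{itemize}
Each kind contributes $O(wL^2)$.

For a remaining pair we have $n<n(x)$. Hence $j\ge c_{n(x)}\ge c_{n(h)}$ for all $h\le x$. If $b(h)-h\le x\le b(h)$, then
\[
b_{n(h)}-\rho_{n(h)}\le\lfloor x\rfloor<b_{n(h)}-2w,
\]
so (b) applies. It follows that $d(\lfloor x\rfloor,j)\le D(x)+6w$. Moreover, every $y\in[j-n,j-n+1)$ satisfies $b(x)\le y\le j$, because $j\ge b_{n(x)}$ and $n\le w$. Therefore
\[
\log_pf(\cP_*,\F)\le\int_{[0,L]\setminus\widetilde C}\int_{\widetilde C\cap[b(x),L]}\min\{D(x),L-y\}\,dy\,dx+O(\lambda^{17}).
\]
After rescaling by $L$, Proposition \ref{prop:ext} gives
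\begin{equation}\label{eq:upper}
\log_pf(\cP_*,\F)\le KL^3+O(L^{17/6}).
\end{equation}

\subsection{The lower bound}
This bound is due to Burklund \cite{Bur}. We include a short proof.

Let $m=\lfloor\alpha L\rfloor$. The cohomology of $E(m)$ contains a polynomial algebra with one generator of internal degree at most $p^{j+1}$ for each root $x_{ij}$ with $i<m\le j-i$. Consider the monomials in which this generator has exponent less than $p^{L-j-2}/L^2$. They have degree less than $N$, so
\[
\log_pf(E(m)_*,\F)\ge\sum_{i<m\le j-i}(L-j-2-2\log_pL)_+=\varphi(\alpha)L^3-O(L^2\log L).
\]
The algebra $\cP_*$ has dimension at most $p^{L^2}$ in degrees below $N$. By (F3) and (F2),
\begin{equation}\label{eq:lower}
\log_pf(\cP_*,\F)\ge\log_pf(E(m)_*,\F)-L^2\ge KL^3-O(L^2\log L).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Consecutive sixth powers near $L$ differ by $O(L^{5/6})$, and their cubes differ by $O(L^{17/6})$. Since the count is monotone in the range of degrees, \eqref{eq:upper} and \eqref{eq:lower} give the asserted formula for $\cP_*$ and all $n$. The formula is unaffected when $n$ is multiplied by a constant. This proves the theorem at $p=2$.

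Let $p$ be odd. The Cartan--Eilenberg spectral sequence
\[
\Ext_{\cP_*}(\F,\F[q_0,q_1,\dots])\Longrightarrow H^{*,*}(\st),\qquad|q_i|=2p^i-1
\]
(see Ravenel \cite[Section 4.4]{Rav}) and (F2) bound $\beta(n)$ by $n^{O(\log n)}$ times the count for $\cP_*$. Conversely, $\cP_*$ is a quotient of $\st_*$, and $\st_*\,\square_{\cP_*}\F$ has dimension $n^{O(1)}$ through degree $n$. The argument of (F3) and (F2) bounds the count for $\cP_*$ by $n^{O(1)}\beta(n)$. Both factors are absorbed by the error term. \qed

\subsection{Proof of Corollary \ref{cor:main}}
(i) The vanishing lines of Adams \cite{Ada} and Liulevicius \cite{Liu} imply that, in a positive stem $t-s=n$, the group $H^{s,t}(\st)$ vanishes unless $t\le2n+O(1)$. So the Adams spectral sequence gives $e_n\le\beta(2n+O(1))$. The same remark shows that Theorem \ref{thm:main} is unchanged if one counts by positive stems rather than by internal degree. It is also unchanged if one counts generators over $\F[q_0]$, as in \cite{Bur}, since this alters the count by a factor $O(n)$.

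(ii) Let $M\ne0$ be the homology of the spectrum, shifted into nonnegative degrees. The upper bound follows from (F2). For large $m$, the algebra $E(m)$ acts trivially on the finite comodule $M$. So the proof of \eqref{eq:lower} applies with coefficients in $M$.

(iii) By the long exact sequence for multiplication by $p$, the total $p$--rank in question is within a factor $2$ of the dimension of $\Ext_{BP_*BP}(BP_*,BP_*/p)$ in the same range. Let $J=(p,v_1,v_2,\dots)$. Then $\Ext_{BP_*BP}(BP_*,BP_*/J)$ is the cohomology of $\cP_*$ with degrees doubled \cite[Section 4.4]{Rav}.

Refining the $J$--adic filtration, we filter $BP_*/p$ through degree $n$ by $n^{O(\log n)}$ copies of $BP_*/J$. This gives the upper bound. In the other direction, $BP_*/J$ is obtained from $BP_*/p$, through degree $n$, by successively taking the cokernels of $O(\log n)$ injective comodule maps $v_1,v_2,\dots$. Each step at most doubles the count. This gives the lower bound. \qed

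\end{document}
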